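\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\f{\mathfrak f}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\kk{\mathfrak k}
\newcommand\lf{\mathfrak l}
\newcommand\uu{\mathfrak u}
\newcommand\vv{\mathfrak v}
\newcommand\ee{\mathfrak e}
\newcommand\cc{\mathfrak c}
\newcommand\s{\mathfrak s}
\renewcommand\a{\mathfrak a}
\renewcommand\b{\mathfrak b}
\renewcommand\t{\mathfrak t}
\renewcommand\sl{\mathfrak{sl}}
\newcommand\K{\mathbb K}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\Sph{\mathcal S}
\newcommand\Ch{\mathcal U}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Prop]{Definition}
\newtheorem{Ex}[Prop]{Example}
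\numberwithin{equation}{section}
\title[Smoothness of Demazure embeddings]{Demazure embeddings are smooth exactly for splittable subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the orbit of a spherical subalgebra of a reductive Lie algebra has smooth closure in the Grassmannian if and only if the subalgebra is stable under the Jordan decomposition. We also find the irreducible components of the variety of all spherical subalgebras and determine their singularities.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\K$ of characteristic zero. By $G$ we denote a connected reductive group, with Lie algebra $\g$.

Recall that a subalgebra $\h\subset\g$ is {\it spherical} if its sum with some Borel subalgebra is $\g$. We do not require $\h$ to be algebraic. The {\it Demazure embedding} $\overline{G\h}$ is the closure of the orbit of $\h$ in the Grassmannian of $\g$. It is smooth for symmetric $\h$ by a theorem of De Concini and Procesi, \cite{CP}. Brion conjectured in \cite{Brion} that it is smooth whenever $\n_\g(\h)=\h$. Under this assumption the normalization of $\overline{G\h}$ is a wonderful variety by the work of Brion and Knop, \cite{Brion}, \cite{Knop}. The conjecture itself was proved by Losev, \cite{Losev}.

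The assumption $\n_\g(\h)=\h$ is restrictive. Only finitely many conjugacy classes satisfy it, \cite{AB}, while spherical subalgebras in general come in continuous families. Moreover, it fails at every boundary point of a Demazure embedding.

Our main result replaces this assumption by a necessary and sufficient one. A subalgebra of $\g$ is called {\it splittable} if it contains the semisimple and nilpotent parts of each of its elements. Every algebraic subalgebra is splittable.

\begin{Thm}\label{Thm1}
Let $\h$ be an arbitrary spherical subalgebra of $\g$. Then $\overline{G\h}$ is smooth at each of its points that is a spherical subalgebra. Further, the following conditions are equivalent:
\begin{enumerate}
\item $\overline{G\h}$ is smooth.
\item $\overline{G\h}$ is wonderful.
\item All points of $\overline{G\h}$ are spherical subalgebras.
\item $\h$ is splittable.
\item $\n_\g(\h)$ is selfnormalizing.
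\end{enumerate}
\end{Thm}

If these conditions fail, $\overline{G\h}$ need not even be normal, see Example \ref{Ex1}.

Let $\Sph$ be the variety of all spherical subalgebras of $\g$. It is open in the variety of all subalgebras, and we give it the reduced structure. The varieties in Losev's theorem are irreducible components of $\Sph$. So one may ask whether all components of $\Sph$ are smooth. For Lagrangian subalgebras of $\g\oplus\g$ the analogous statement was proved by Evens and Lu, \cite{EL}. For $\Sph$ the answer is negative, but the singularities can be described completely.

Let $\kk$ be a selfnormalizing spherical subalgebra and $c\geqslant 0$. Let $\Sph^\circ(\kk,c)$ be the set of spherical subalgebras of dimension $\dim\kk-c$ whose normalizer is conjugate to $\kk$, and let $\Sph(\kk,c)$ be its closure in $\Sph$. A simple root of $G$ that is a spherical root of $G\kk$ moves exactly two colors of $G\kk$ (see Section \ref{SECTION_prelim}). Let $\Gamma(\kk)$ be the graph whose vertices are the colors arising in this way and whose edges are these simple roots, each joining the two colors it moves. Finally, let $C(m,n)$ be the variety of $m\times n$ matrices of rank at most one.

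\begin{Thm}\label{Thm2}
\begin{enumerate}
\item Every irreducible component of $\Sph$ has the form $\Sph(\kk,c)$, where $c$ and the conjugacy class of $\kk$ are uniquely determined. Algebraic subalgebras are dense in $\Sph$.
\item A nonempty $\Sph(\kk,c)$ fails to be a component if and only if $c=\dim\kk/[\kk,\kk]$ and $[\kk,\kk]\in\overline{G\h}\setminus G\h$ for some $\h\in\Sph$.
\item Let $m_1,\ldots,m_k$ be the numbers of edges in the bipartite connected components of $\Gamma(\kk)$. Then $\Sph(\kk,c)$ is covered by open subsets of the form
$$\A^N\times C(m_1,c+1)\times\ldots\times C(m_k,c+1).$$
\end{enumerate}
In particular, all components of $\Sph$ are normal and have rational singularities, and a nonempty $\Sph(\kk,c)$ is smooth if and only if $c=0$ or all $m_i$ equal $1$.
\end{Thm}

Every singular $C(m,n)$ occurs on a component, see Example \ref{Ex2}.

Let us comment on the relation to earlier work. Losev's theorem is the case $c=0$ of Theorem \ref{Thm2}(3). We use it and do not reprove it. For an algebraic $\h$ it was known that the normalization of $\overline{G\h}$ is the simple complete toroidal embedding of $G\h$, see \cite{Timashev}, Section 30. The idea of studying $\overline{G\h}$ by means of a torus orbit closure and its monoid of weights is due to Brion, \cite{Brion}. We prove that this monoid is always free. A related monoid, the root monoid of an affine spherical variety, was shown to be free by Avdeev and Cupit-Foutou, \cite{ACF}. For a nonsplittable $\h$ our monoid has additional generators. They are analogous to the roots attached to a Whittaker character by Sakellaridis, \cite{Sak}.

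Section 2 collects the known results that we need. Theorems \ref{Thm1} and \ref{Thm2} are proved in Sections 3 and 4, respectively.

\section{Preliminaries}\label{SECTION_prelim}
Fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. Let $B^-$ be the opposite Borel subgroup, $\Pi$ the set of simple roots, $e_\beta$ root vectors, and $(\cdot,\cdot)$ a scalar product on $\t^*(\Q)$ invariant under the Weyl group. For $\alpha\in\Pi$ let $P_\alpha$ be the parabolic subgroup with Lie algebra $\p_\alpha=\b\oplus\K e_{-\alpha}$. We write $\n_\alpha$ for the Lie algebra of its unipotent radical and $\varrho_\alpha:\p_\alpha\to\sl_2$ for the quotient by the solvable radical. A subspace of $\t$ is {\it rational} if it is the Lie algebra of a subtorus.

Let $G/H$ be a spherical homogeneous space. Its {\it colors} are its $B$-stable prime divisors. A root $\alpha\in\Pi$ {\it moves} a color $D$ if $P_\alpha D\neq D$. Every color is moved by some simple root. The {\it spherical roots} of $G/H$ generate the extremal rays of the negative dual of its valuation cone. They are normalized to be primitive in the intersection of the weight lattice of $G/H$ with $\Z\Pi$. Passing to a finite cover of $G/H$ changes them only by positive factors. For the following facts see \cite{Brion}, \cite{BP}, \cite{Luna}, \cite{Knop_loc} and \cite{Timashev}, Section 30.

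\begin{Prop}\label{Prop:roots}
Suppose that $BH$ is open in $G$, and let $\Sigma$ be the set of spherical roots of $G/H$.
\begin{enumerate}
\item $\Sigma\subset\Z_{\geqslant0}\Pi$, and $(\sigma,\sigma')\leqslant0$ for distinct $\sigma,\sigma'\in\Sigma$.
\item Let $\alpha\in\Pi$. The only multiples of $\alpha$ that can lie in $\Sigma$ are $\alpha$ and $2\alpha$. One of them does if and only if $\varrho_\alpha(\h\cap\p_\alpha)$ is a Cartan subalgebra of $\sl_2$. The root $\alpha$ moves no color if and only if $\varrho_\alpha(\h\cap\p_\alpha)=\sl_2$.
\item A root in $\Pi\cap\Sigma$ moves exactly two colors, and a root in $\Pi\setminus\Sigma$ moves at most one. No color is moved by roots of both kinds.
\item If an orbit has codimension one in a smooth embedding of $G/H$, then its spherical roots are positive multiples of elements of $\Sigma$.
\end{enumerate}
\end{Prop}

We will often use the following elementary fact:
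\begin{itemize}
\item[(*)] Nonzero elements of $\Z_{\geqslant0}\Pi$ with pairwise nonpositive scalar products are linearly independent.
\end{itemize}

A smooth projective $G$-variety is {\it wonderful} if it has an open orbit whose complement is a union of smooth prime divisors with normal crossings and nonempty intersection, and two points lie in one orbit exactly when they lie on the same divisors. The next statement is the main theorem of \cite{Losev}, combined with the local structure of wonderful varieties (\cite{Timashev}, Sections 29, 30). It applies to reductive $G$ because $\kk$ contains the center of $\g$.

\begin{Prop}\label{Prop:Losev}
Let $\kk$ be a selfnormalizing spherical subalgebra and $\Sigma$ the set of spherical roots of $G\kk$. Then $X=\overline{G\kk}$ is wonderful. Let $z$ be its unique $B^-$-fixed point and $P\supset B$ the parabolic subgroup opposite to $G_z$. Write $P=LU$, where $L\supset T$ is a Levi subgroup and $U$ is the unipotent radical. There is an $L$-stable locally closed subvariety $Z\ni z$ such that:
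\begin{enumerate}
\item The action map $U\times Z\to X$ is an open immersion.
\item $(L,L)$ acts trivially on $Z$, and $Z$ is isomorphic to the $T$-module $\bigoplus_{\sigma\in\Sigma}\K_\sigma$.
\item The $G$-orbit of a nonzero point of $\K_\sigma$ has the single spherical root $\sigma$.
\end{enumerate}
\end{Prop}

The following result is due to Alexeev and Brion, \cite{AB}, Theorem 3.1 and Corollary 3.2.

\begin{Prop}\label{Prop:finite}
There are finitely many conjugacy classes of selfnormalizing spherical subalgebras in $\g$.
\end{Prop}

Finally, we need Kostant's theorem, \cite{Kostant}, in degrees one and two.

\begin{Prop}\label{Prop:Kostant}
Let $\lf\oplus\uu^-\supset\b^-$ be the parabolic subalgebra corresponding to $I\subset\Pi$, with Levi subalgebra $\lf\supset\t$. The $\lf$-module $H_1(\uu^-,\K)$ is the direct sum of the simple modules with highest vectors $e_{-\beta}$, $\beta\in\Pi\setminus I$. Every highest weight of $H_2(\uu^-,\K)$ has the form $s_\beta s_\gamma\rho-\rho=-(\gamma+n\beta)$, where $\beta,\gamma\in\Pi$ are distinct and $n\geqslant1$.
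\end{Prop}

Here $\rho$ is half the sum of the positive roots.

\section{Proof of Theorem \ref{Thm1}}\label{SECTION_orbits}
We begin by introducing affine charts on $\Sph$. Let $I\subset\Pi$. Let $P=LU\supset B$ be the corresponding parabolic subgroup and $P^-=LU^-$ the opposite one. Let $\Delta_\uu$ be the set of roots of $\uu$. Fix a one-parameter subgroup $\tau$ of the center of $L$ that is positive on $\Delta_\uu$. For a rational subspace $\a$ of the center of $\lf$ put
$$\Ch(I,\a)=\{\h \text{ a subalgebra of }\g\mid \g=\h\oplus\a\oplus\uu\}.$$
This is a $P$-stable affine open subset of $\Sph$. We call it a {\it chart}.

Let $\h\in\Ch(I,\a)$. Denote by $\lf(\h)$ the projection of $\h\cap\p$ to $\lf$. It is a subalgebra complementary to $\a$, so it contains $[\lf,\lf]$ and depends only on the $P$-orbit of $\h$. For each $\beta\in\Delta_\uu$ there is a unique element of $\h$ of the form
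$$y_\beta(\h)=e_{-\beta}+a_\beta(\h)+\sum_{\gamma\in\Delta_\uu}u_{\beta\gamma}(\h)e_\gamma,\qquad a_\beta(\h)\in\a.$$
For $t\in T$ we have
\begin{equation}\label{eq:weights}
a_\beta(t\h)=\beta(t)a_\beta(\h),\qquad u_{\beta\gamma}(t\h)=(\beta+\gamma)(t)u_{\beta\gamma}(\h).
\end{equation}
We say that the functions $a_\beta,u_{\beta\gamma}$ have {\it degrees} $\beta,\beta+\gamma$. Note that
$$\lim_{s\to0}\tau(s)\h=\h_0:=\lf(\h)\oplus\uu^-\in\Ch(I,\a).$$
The stabilizer of $\h_0$ in $G$ is $P^-$, because $\uu^-$ is the set of nilpotent elements in the radical of $\h_0$.

\begin{Lem}\label{Lem:cover}
The $G$-translates of the charts cover $\Sph$.
\end{Lem}
\begin{proof}
Suppose $\h+\b=\g$. Let $\h'$ be the limit of $\h$ at $0$ under a general dominant one-parameter subgroup of $T$. Then $\h'$ is $T$-stable and contains all negative root vectors. So $\h'+\t$ is the parabolic subalgebra $\p^-$ for some $I$, and $\h'\supset[\lf,\lf]\oplus\uu^-$. Hence $\h'$ lies in a chart. This chart is open and $T$-stable, so it contains $\h$.
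\end{proof}

The condition $\h\cap\p\subset\lf$ is closed on a chart. It means that $\h=\lf(\h)\oplus\bigoplus_\beta\K y_\beta(\h)$. By the coordinates of $\lf(\h)$ we mean its coordinates in the affine space of complements to $\a$ in $\lf$.

\begin{Lem}\label{Lem:gen}
Let $Y\subset\Ch(I,\a)$ be a closed subvariety such that $\h\cap\p\subset\lf$ for all $\h\in Y$. Then each $\h\in Y$ is generated by $\lf(\h)$ and the $y_\alpha(\h)$, $\alpha\in\Pi\setminus I$. The algebra $\K[Y]$ is generated by the coordinates of $\lf(\h)$ and of these $y_\alpha(\h)$.
\end{Lem}
\begin{proof}
For a positive root $\gamma$ of $\lf$ put $y_\gamma=e_{-\gamma}$. Let $\beta\in\Delta_\uu$ be nonsimple. Write $e_{-\beta}=\kappa[e_{-\gamma},e_{-\delta}]$ with positive roots $\gamma,\delta$ and $\kappa\in\K$. Then
$$\kappa[y_\gamma,y_\delta]=y_\beta+\sum_\epsilon \kappa_\epsilon y_\epsilon+l,$$
where $l\in\lf(\h)$ and the roots $\epsilon\in\Delta_\uu$ have smaller height than $\beta$. The $\kappa_\epsilon$ are coordinates of the left hand side, and $l$ is the projection of its $\lf$-component to $\lf(\h)$ along $\a$. Both claims follow by induction on the height.
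\end{proof}

\begin{Lem}\label{Lem:nonsplit}
Let $\h\in\Ch(I,\a)$, $\h\cap\p\subset\lf$ and $\alpha\in\Pi\setminus I$. If $u_{\alpha\alpha}=0$, $\alpha(a_\alpha)=0$ and $a_\alpha\neq0$, then $\h$ is not splittable.
\end{Lem}
\begin{proof}
We have $y_\alpha\in e_{-\alpha}+a_\alpha+\n_\alpha$ and $[a_\alpha,e_{-\alpha}]=0$. So the semisimple part of $y_\alpha$ lies in $a_\alpha+\n_\alpha$. If it belonged to $\h$, it would lie in $\lf$, hence in $a_\alpha+[\lf,\lf]$. This would give $a_\alpha\in\h\cap\a=0$.
\end{proof}

For algebraic $\h$ the next lemma goes back to \cite{BP}.

\begin{Lem}\label{Lem:norm}
Let $\h\in\Ch(I,\a)$. Then $\n_\g(\h)/\h$ is commutative, and $\n_\g(\h)$ lies in a chart with the same $I$. If $\h$ is algebraic, then it contains all nilpotent elements of $\n_\g(\h)$.
\end{Lem}
\begin{proof}
We have $\n_\g(\h)=\h\oplus\s$, where $\s=\n_\g(\h)\cap(\a\oplus\uu)$ is an algebraic subalgebra. If a nonzero element of $\uu$ normalized $\h$, then its component of lowest $\tau$-weight would normalize $\h_0$, which is impossible. So $\s$ projects injectively to $\a$. Therefore $\s$ is commutative and has no nonzero nilpotent elements, that is, it is the Lie algebra of a torus. All claims follow.
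\end{proof}

\begin{defi}
A closed $T$-stable subvariety $Y\subset\Ch(I,\a)$ is a {\it slice} if the action map $U\times Y\to\Ch(I,\a)$ is a closed immersion.
\end{defi}

\begin{Lem}\label{Lem:slice}
Let $\a=\ee\oplus\a'$ with $\ee,\a'$ rational. Let $Y\subset\Ch(I,\a)$ be a closed $T$-stable subvariety whose points are normalized by $\ee$. If the map $\pi:\h\mapsto\h\oplus\ee$ sends $Y$ into a slice $Y'\subset\Ch(I,\a')$, then $Y$ is a slice.
\end{Lem}
\begin{proof}
Let $\tau$ act on $U$ by conjugation. Then $A=\K[\Ch(I,\a)]$ and $A'=\K[U\times Y]$ become nonnegatively graded. Their degree zero parts are the algebras of functions on the $\tau$-fixed loci, so $A_0\to A'_0$ is onto. It is enough to check that the action map has injective differential at every fixed point $(1,\h_0)$. Indeed, Nakayama's lemma then shows that $A_{>0}$ maps onto $A'_{>0}/(A'_{>0})^2$, whence $A\to A'$ is onto.

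Suppose $\xi\h_0+v=0$ with $\xi\in\uu$ and $v\in T_{\h_0}Y$. Let $E$ be the subtorus with Lie algebra $\ee$. It fixes $v$. The map $\xi\mapsto\xi\h_0$ is injective and $T$-equivariant on $\uu$, so $E$ fixes $\xi$. Now $\pi$ is defined on all subspaces complementary to $\a\oplus\uu$, and it commutes with the centralizer of $E$ in $U$. Hence $\xi\pi(\h_0)+d\pi(v)=0$. Since $Y'$ is a slice, $\xi=0$, and then $v=0$.
\end{proof}

Let $\h\in\Ch(I,\a)$. Put $\h^0=\h$ and $\h^{i+1}=\n_\g(\h^i)$. This sequence stabilizes at a selfnormalizing spherical subalgebra $\kk$. By Lemma \ref{Lem:norm}, $\kk$ lies in a chart $\Ch'$ with the same $I$. Let $X,z,Z,\Sigma$ be as in Proposition \ref{Prop:Losev}. The point $\kk_0\in X$ has stabilizer $P^-$. So $\kk_0=z$, and the two meanings of $P$ agree.

We claim that $X\cap\Ch'=UZ$, so that $Z$ is a slice in any such chart $\Ch'$. The closure of every $B$-orbit in $UZ$ contains $z$, whence $UZ\subset\Ch'$. Conversely, $\lf(\cdot)$ is constant on the dense subset $B\kk$ of $X\cap\Ch'$. Thus $\tau$ contracts $X\cap\Ch'$ to $z$, and $X\cap\Ch'\subset UZ$.

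We say that $\h$ is {\it adapted} if $\kk$ lies in the open $T$-orbit of $Z$. This can always be achieved by a conjugation by $U$. For an adapted $\h$ Proposition \ref{Prop:Losev} gives
$$\kk\cap\p=[\lf,\lf]+\t_\Sigma,\qquad\text{where }\t_\Sigma:=\bigcap_{\sigma\in\Sigma}\ker\sigma\subset\t.$$
Hence $\h\cap\p\subset\lf$ and $\kk=\h\oplus\ee$, where $\ee=\a\cap\t_\Sigma$. Choose a rational complement $\a'$ to $\ee$ in $\a$, and write $x_\beta$ for the element $y_\beta(\kk)$ computed in $\Ch(I,\a')$. Then $y_\beta(\h)-x_\beta\in\ee$. Put
$$\Pi^s=\{\alpha\in\Pi\mid \alpha\in\Sigma\text{ or }2\alpha\in\Sigma\},\qquad \Pi^n=\Pi\setminus(I\cup\Pi^s).$$
If $\alpha\in\Pi^s$, then $\alpha\notin I$ and $\varrho_\alpha(\kk\cap\b)=0$. So $\varrho_\alpha(x_\alpha)$ is semisimple by Proposition \ref{Prop:roots}(2). If $\alpha\in\Pi^n$, then there are no nonzero functions of degree $\alpha$ or $2\alpha$ on $Z$. Therefore
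\begin{equation}\label{eq:nilp}
x_\alpha\in e_{-\alpha}+(\uu\cap\n_\alpha)\quad\text{for }\alpha\in\Pi^n.
\end{equation}
In particular, these $x_\alpha$ are nilpotent and do not depend on $\a'$.

Let $Z_\h$ be the closure of $T\h$ in $\Ch(I,\a)$. Then $\K[Z_\h]$ is the algebra of the monoid $M(\h)$ formed by the degrees of its nonzero homogeneous elements. The annihilator of $M(\h)$ in $\t$ is $\t\cap\h^1$. Put
$$J(\h)=\{\alpha\in\Pi\setminus I\mid a_\alpha(\h)\neq0\},\qquad\Omega(\h)=J(\h)\cap\Pi^n.$$
By (\ref{eq:nilp}), $\Omega(\h)$ consists of those $\alpha\in\Pi^n$ for which $x_\alpha\notin\h$.

\begin{Prop}\label{Prop:monoid}
Let $\h\in\Ch(I,\a)$ be adapted.
\begin{enumerate}
\item $Z_\h$ is a slice, and $\overline{G\h}\cap\Ch(I,\a)\cong U\times Z_\h$.
\item $M(\h)$ is generated by $\Sigma\cup J(\h)$.
\item If $\h$ is algebraic, then $\Omega(\h)=\varnothing$. In general, $x_\alpha\in\h^1\setminus[\h^1,\h^1]$ for all $\alpha\in\Omega(\h)$.
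\end{enumerate}
\end{Prop}
\begin{proof}
Put $\a_0=\a$, and let $\a_{i+1}$ be a rational complement to the rational subspace $\ee_i=\a_i\cap\h^{i+1}$ in $\a_i$. Since $\h^{i+1}\cap\p\subset\lf$, we see by induction that $\h^i\in\Ch(I,\a_i)$ and $\h^{i+1}=\h^i\oplus\ee_i$. Lemma \ref{Lem:slice} and descending induction on $i$ show that all $Z_{\h^i}$ are slices. In particular, $UZ_\h$ is closed in the chart. It contains $B\h$, which is dense in $\overline{G\h}$. This proves (1).

The dominant morphism $Z_\h\to Z$, $\h'\mapsto\h'\oplus\ee$, shows that $\Sigma\subset M(\h)$. The functions $u_{\beta\gamma}$ are pulled back from $Z$, and $\lf(\cdot)$ is constant on $Z_\h$. So (2) follows from Lemma \ref{Lem:gen} and (\ref{eq:weights}).

By Lemma \ref{Lem:norm}, an algebraic $\h$ contains all nilpotent elements of $\kk$, whence $\Omega(\h)=\varnothing$. This applies to $\h^1$ for any $\h$. Since $[\h^1,\h^1]\subset\h$, we get (3).
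\end{proof}

The main step of the proof is to control the roots in $\Omega(\h)$.

\begin{Prop}\label{Prop:key}
Let $\f$ be an adapted algebraic subalgebra, and let $\kk,\Sigma,\Pi^n,x_\alpha$ be attached to it as above. Suppose that $\alpha\in\Pi^n$ and $x_\alpha\notin[\f,\f]$. Then:
\begin{enumerate}
\item $\alpha$ vanishes on $\t\cap\f$.
\item Every $\f'\in Z_\f$ has a character $\psi_\alpha:\f'\to\K$ that vanishes on $\lf(\f)$ and satisfies $\psi_\alpha(y_\beta(\f'))=\delta_{\alpha\beta}$ for all $\beta\in\Pi\setminus I$.
\item $(\alpha,\sigma)\leqslant0$ for all $\sigma\in\Sigma$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $\lf_0=\lf(\f)$. By Proposition \ref{Prop:monoid}, $x_\alpha=y_\alpha(\f)$, and $M(\f)$ is freely generated by positive multiples of the elements of $\Sigma$.

Since $x_\alpha$ is nilpotent, it has a nonzero image in the unipotent part of the commutative algebraic Lie algebra $\f/[\f,\f]$. So there is a character $\psi$ of $\f$ with $\psi(x_\alpha)=1$ that kills all semisimple elements. Then $\psi(\lf_0)=0$. Let $\beta\in\Pi^s$. The element $\varrho_\beta(y_\beta(\f))=\varrho_\beta(x_\beta)$ is semisimple, so the nilpotent part of $y_\beta(\f)$ lies in $\f\cap\ker\varrho_\beta\subset\f\cap\b\subset\lf_0$. Thus
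\begin{equation}\label{eq:psi}
\psi(y_\beta(\f))=0\quad\text{for all }\beta\in\Pi^s.
\end{equation}

(1) For $h\in\t\cap\f$ we have $[h,x_\alpha]+\alpha(h)x_\alpha\in\f\cap\uu=0$. Applying $\psi$, we get $\alpha(h)=0$.

(2) Put $R=\K[Z_\f]$ and consider the tautological Lie $R$-algebra
$$\mathfrak F=R\lf_0\oplus\bigoplus_{\beta\in\Delta_\uu}Ry_\beta\subset R\otimes\g.$$
It is graded by the root lattice, with $\deg e_\gamma=-\gamma$ and $\deg y_\beta=\beta$. The fiber of the $R$-module $Q=\mathfrak F/(R\lf_0+[\mathfrak F,\mathfrak F])$ at $\f'$ is $\f'/(\lf_0+[\f',\f'])$. The module $Q$ is the cokernel of the differential $C_2\to C_1$ in the relative Chevalley--Eilenberg complex
$$C_j=\Bigl(\bigwedge\nolimits_R^j(\mathfrak F/R\lf_0)\Bigr)_{\lf_0}\cong R\otimes\Bigl(\bigwedge\nolimits^j\uu^-\Bigr)_{\lf_0},$$
where the subscript $\lf_0$ denotes coinvariants. This is a complex of graded free $R$-modules. Modulo the maximal homogeneous ideal of $R$, the algebra $\mathfrak F$ becomes $\lf_0\oplus\uu^-$. Since $\lf_0$ acts semisimply, the homology of the reduced complex is $H_j(\uu^-,\K)_{\lf_0}$. Splitting off contractible summands, we replace $C_\bullet$ by a minimal complex, whose terms are $R\otimes H_j(\uu^-,\K)_{\lf_0}$.

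By Proposition \ref{Prop:Kostant} we obtain a presentation of $Q$ of the following kind. The generators are the $y_\beta$ with $\beta\in\Pi\setminus I$ vanishing on $\t\cap\lf_0$. (For the other $\beta\in\Pi\setminus I$ the class of $y_\beta$ is zero already in $C_1$.) Each relation is homogeneous of some degree $\gamma+n\beta$, with distinct $\beta,\gamma\in\Pi$ and $n\geqslant1$.

Since $M(\f)\subset\Z_{\geqslant0}\Pi$, such a relation can involve only $y_\beta$ and $y_\gamma$. The coefficient of $y_\gamma$ has degree $n\beta$, so it is zero if $\beta\in\Pi^n$. Hence each relation involves at most one generator indexed by $\Pi^n$.

Let $r\in R$ be the coefficient of $y_\alpha$ in a relation, and suppose $r\neq0$. Evaluate the relation at $\f$ and apply $\psi$. By (\ref{eq:psi}) we get $r(\f)=0$. This is impossible, since $r$ is homogeneous and $T\f$ is dense in $Z_\f$. So $y_\alpha$ occurs in no relation, which proves (2).

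(3) Let $\f'$ be a nonzero point on the coordinate axis of the affine space $Z_\f$ corresponding to $\sigma$. Put $\kk'=\n_\g(\f')$. Since $Z_\f$ is a slice, $\kk'\cap\p=[\lf,\lf]+\ker\sigma$. Thus $\kk'=\f'+\ker\sigma$. For the same reason $\kk'$ is the normalizer of the image of $\f'$ in $Z$. Let $K'$ be the connected subgroup with Lie algebra $\kk'$. By Proposition \ref{Prop:Losev}(3), a positive multiple of $\sigma$ is a spherical root of $G/K'$.

Let $\operatorname{Aff}$ be the group of affine transformations of the line $\A^1$, with coordinate $\zeta$. Define a map $\theta$ from $\kk'$ to the Lie algebra $\K\partial_\zeta\oplus\K\zeta\partial_\zeta$ of $\operatorname{Aff}$ by
$$\theta(x+h)=\psi_\alpha(x)\partial_\zeta+\alpha(h)\zeta\partial_\zeta,\qquad x\in\f',\ h\in\ker\sigma.$$
It is well defined, since $\psi_\alpha$ and $\alpha$ vanish on $\f'\cap\t=\lf_0\cap\t$. The characters $\psi_\alpha\circ\operatorname{ad}h$ and $-\alpha(h)\psi_\alpha$ agree on the generators of $\f'$ from Lemma \ref{Lem:gen}. So $\theta$ is a homomorphism. It is onto because $\alpha\notin\Q\sigma$. The group $\operatorname{Aff}$ is the automorphism group of its own Lie algebra. Hence the adjoint action of $K'$ on $\kk'/\ker\theta$ integrates $\theta$ to an algebraic homomorphism $K'\to\operatorname{Aff}$.

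Consider the homogeneous space $X'=G*_{K'}\A^1$. Since $\theta(\kk'\cap\b)=\K\zeta\partial_\zeta$, the orbits of $B\cap K'$ on $\A^1$ are $\{0\}$ and its complement. So $X'$ is spherical, and the closure of the $B$-orbit of $[1,0]$ is a color. The root $\alpha$ moves this color, because $\theta(y_\alpha(\f'))=\partial_\zeta$ and so $P_\alpha\cap K'$ is transitive on $\A^1$.

Further, $\dim\varrho_\alpha(\kk'\cap\p_\alpha)\leqslant2$, so $\alpha$ moves a color of $G/K'$. The preimage of that color is a second color of $X'$ moved by $\alpha$. By Proposition \ref{Prop:roots}(3), $\alpha$ is a spherical root of $X'$.

Finally, $G/K'$ is an orbit of codimension one in the embedding $G*_{K'}\P^1$ of $X'$. By Proposition \ref{Prop:roots}(4), a positive multiple of $\sigma$ is also a spherical root of $X'$. So $(\alpha,\sigma)\leqslant0$ by Proposition \ref{Prop:roots}(1).
\end{proof}

\begin{Cor}\label{Cor:nilp}
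If $\kk$ is a selfnormalizing spherical subalgebra, then all nilpotent elements of $\kk$ lie in $[\kk,\kk]$.
\end{Cor}
\begin{proof}
We may assume that $\kk$ is adapted. If the claim fails, then $\kk$ has a nonzero character $\psi$ killing all semisimple elements. As in (\ref{eq:psi}), $\psi$ kills $\lf(\kk)$ and all $x_\beta$, $\beta\in\Pi^s$. By Lemma \ref{Lem:gen}, $\psi(x_\alpha)\neq0$ for some $\alpha\in\Pi^n$. Apply Proposition \ref{Prop:key} to $\f=\kk$. By (1), $\alpha$ vanishes on $\t_\Sigma$, so $\alpha\in\Q\Sigma$. By (3) and (*), the set $\Sigma\sqcup\{\alpha\}$ is linearly independent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $\Ch(I,\a)$ be any chart meeting $\overline{G\h}$. Replacing $\h$ by a conjugate, we may assume that $\h$ lies in this chart and is adapted. Let $\Sigma_\h$ be obtained from $\Sigma$ by replacing $2\alpha$ with $\alpha$ whenever $\alpha\in J(\h)$. By Proposition \ref{Prop:monoid}, the set $\Sigma_\h\sqcup\Omega(\h)$ generates $M(\h)$, and Proposition \ref{Prop:key} applies to $\f=\h^1$ and each $\alpha\in\Omega(\h)$. So distinct elements of this set have nonpositive scalar products. By (*), it is a basis of $M(\h)$. Therefore $Z_\h$ and $\overline{G\h}\cap\Ch(I,\a)$ are affine spaces. Together with Lemma \ref{Lem:cover}, this proves the first claim of the theorem.

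We now show that conditions (1)--(5) all hold if $\Omega(\h)=\varnothing$, and all fail otherwise.

Suppose $\Omega(\h)=\varnothing$. Then $M(\h)\subset\Q\Sigma$, so $\t_\Sigma\subset\h^1$ and $\h^1=\kk$. This is (5). By Lemma \ref{Lem:norm} and Corollary \ref{Cor:nilp}, $\h$ contains all nilpotent elements of $\kk$, which gives (4).

Let $\widetilde X=GZ_\h$. This is a smooth open subset of $\overline{G\h}$ contained in $\Sph$. The map $g\h\mapsto g\kk$ extends to $UZ_\h$, hence to a $G$-morphism $\pi:\widetilde X\to X$. The morphism $UZ_\h\to UZ$ squares some of the coordinates and preserves the others. It is finite, so $UZ_\h$ is both closed and open in the irreducible variety $\pi^{-1}(UZ)$. Thus $\pi$ is finite over $UZ$, and therefore over $GZ=X$. It follows that $\widetilde X$ is projective and equals $\overline{G\h}$. This proves (1) and (3).

The boundary of $\widetilde X$ meets $UZ_\h$ in the product of $U$ and the union of the coordinate hyperplanes. Every $G$-orbit meets $UZ_\h$, and distinct $B$-orbits in $UZ_\h$ map to distinct $G$-orbits in $X$. This gives (2).

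Now suppose $\alpha\in\Omega(\h)$. Then $\h^1\neq\kk$ by Proposition \ref{Prop:monoid}(3) and Corollary \ref{Cor:nilp}, so (5) fails. The element $a=a_\alpha(\h)=y_\alpha(\h)-x_\alpha$ lies in $\t\cap\h^1$. By Proposition \ref{Prop:key}(1), $\alpha$ vanishes on $(\t\cap\h)\oplus\K a$. Also $u_{\alpha\alpha}(\h)=0$ by (\ref{eq:nilp}). So (4) fails by Lemma \ref{Lem:nonsplit}.

Let $\vv^-$ be the span of the $e_{-\beta}$, $\beta\in\Delta_\uu\setminus\{\alpha\}$. By (\ref{eq:weights}), the nonzero points of the $\alpha$-axis of $Z_\h$ are the subalgebras
$$\h(s)=\lf(\h)\oplus\K(a+se_{-\alpha})\oplus\vv^-,\qquad s\neq0.$$
Hence $\h(0)\in\overline{G\h}$. Let $\s_\alpha\cong\sl_2$ be the subalgebra generated by $e_{\pm\alpha}$. Since $\alpha$ vanishes on $(\t\cap\h)\oplus\K a$, it is orthogonal to $I$, and $\s_\alpha$ centralizes $\lf(\h)\oplus\K a$ and normalizes $\vv^-$. Thus $\h(0)$ is normalized by $\b^-$ and by $\s_\alpha$, and $\s_\alpha\cap\h(0)=0$.

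If $\h(0)$ were spherical, then, being $B^-$-stable, it would satisfy $\h(0)+\b=\g$. But $e_{-\alpha}\notin\h(0)+\b$. So (3) fails.

Consider the linear maps $\h(0)\to\g/\h(0)$ that kill $\lf(\h)\oplus\vv^-$ and send $a$ into $\s_\alpha$. They form a simple $(\t+\s_\alpha)$-module isomorphic to $\s_\alpha$. This module contains the tangent vector to the curve $\h(s)$ at $s=0$. So it lies in $T_{\h(0)}\overline{G\h}$, and this tangent space contains a nonzero $T$-fixed vector. If $\overline{G\h}$ were smooth at $\h(0)$, its $T$-fixed locus would have positive dimension. However, $\overline{G\h}$ has a dense $B$-orbit, hence finitely many $G$-orbits, and each $G$-orbit contains finitely many $T$-fixed points. So (1) and (2) fail.
\end{proof}

\begin{Ex}\label{Ex1}
Let $\g$ be a sum of copies of $\sl_2$, and let $e_i,h_i$ be the standard basis of a Borel subalgebra of the $i$-th copy.

(a) The subalgebra $\h=\langle h_1+h_2,e_2\rangle\subset\sl_2^{\oplus2}$ is algebraic. Here $\overline{G\h}=(\P^1)^3$ is a double cover of $\overline{G\kk}=\P^2\times\P^1$. So the Demazure embeddings of $\h$ and $\n_\g(\h)$ may differ even in the algebraic case. Compare the examples of subgroups with $N_G(N_G(H))\neq N_G(H)$ in \cite{Avdeev}.

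(b) Let $C\subset\P(\sl_2\oplus\K)$ be the quadric cone of points $[x:s]$ with $x$ nilpotent. For $\h=\langle e_1+h_2,e_2\rangle\subset\sl_2^{\oplus2}$ we have $\overline{G\h}\cong C\times\P^1$.

(c) Let $\h=\langle e_1+h_3,h_2+h_3,e_3\rangle\subset\sl_2^{\oplus3}$. Let $O$ be the adjoint orbit of $h_2$, and $\P^1$ the flag variety of the third factor. The dominant morphism
$$C\times O\times\P^1\to\overline{G\h},\quad([x:s],y,[g])\mapsto\langle x+s\,gh_3,\ y+gh_3,\ ge_3\rangle,$$
is one-to-one where $x\neq0$ and two-to-one where $x=0$. By Zariski's main theorem, $\overline{G\h}$ is not normal.
\end{Ex}

\section{Proof of Theorem \ref{Thm2}}\label{SECTION_components}
Let $\kk$ be a selfnormalizing spherical subalgebra. We assume that it lies in the open $T$-orbit of $Z$, and keep the notation of Section \ref{SECTION_orbits}. Put $K=N_G(\kk)$ and $\cc=\kk/[\kk,\kk]$. By Corollary \ref{Cor:nilp}, $\cc$ is the Lie algebra of a torus, namely $K^\circ/(K^\circ,K^\circ)$. Let $\cc_0\subset\cc$ be the image of $\kk\cap\b$, or equivalently of $\t_\Sigma$.

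For a spherical subalgebra $\h$ we have
\begin{equation}\label{eq:normalizer}
\n_\g(\h)=\kk\iff[\kk,\kk]\subset\h\subset\kk.
\end{equation}
Indeed, $\n_\g(\h)/\h$ is commutative. This gives the direct implication. It also shows that, under the condition on the right, $\kk$ is an ideal in $\n_\g(\h)$, which gives the converse.

So $\Sph^\circ(\kk,c)$ is swept out by the $G$-translates of an open subset of a Grassmannian of $\cc$. It is nonempty exactly when $c\leqslant\dim\cc_0$, and then it is irreducible. Rational subspaces of $\cc$ are dense in that Grassmannian, so algebraic subalgebras are dense in $\Sph(\kk,c)$. By Theorem \ref{Thm1}, the union of all the sets $\Sph^\circ(\kk,c)$ is the set of splittable spherical subalgebras.

\begin{Prop}\label{Prop:dense}
Every irreducible component of $\Sph$ is one of the varieties $\Sph(\kk,c)$.
\end{Prop}
\begin{proof}
Let $\mathcal C$ be a component. It is $G$-stable, so it meets a chart $\Ch=\Ch(I,\a)$. For $\alpha\in\Pi\setminus I$ consider the regular function $q_\alpha(\h)=\det\varrho_\alpha(y_\alpha(\h))$ on $\Ch$. Let $\mathcal C^\circ$ be the set of points of $\mathcal C\cap\Ch$ that lie on no other component and at which $q_\alpha\neq0$ whenever $q_\alpha$ is not identically zero on $\mathcal C\cap\Ch$. This set is dense in $\mathcal C$. By Proposition \ref{Prop:finite}, it is enough to show that its points are splittable.

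Assume the contrary. Then $u\h\in\mathcal C^\circ$, where $u\in U$, the subalgebra $\h$ is adapted, and there is a root $\alpha\in\Omega(\h)$. We saw in the proof of Theorem \ref{Thm1} that $u_{\alpha\alpha}(\h)=0$ and that $\alpha$ vanishes on $a_\alpha(\h)$ and on $\t\cap\h$. So $\varrho_\alpha(\h\cap\p_\alpha)$ consists of nilpotent elements. Hence $q_\alpha(u\h)=0$, and $q_\alpha$ vanishes on $\mathcal C\cap\Ch$.

The monoid $M(\h)$ vanishes on $\t\cap\h$, which is a complement to $\a$ in $\t$. So there is $h\in\a$ such that $\alpha(h)=1$ and all other basis elements of $M(\h)$ vanish on $h$. Then $h\in\t_\Sigma$. Hence $[h,x_\beta]=-\beta(h)x_\beta$ for all $\beta$, and $h$ normalizes $\h^1$, because $M(\h^1)\subset\Q\Sigma$.

Let $\psi_\alpha$ be the character of $\h^1$ given by Proposition \ref{Prop:key}(2), and put $\h'=\h\cap\ker\psi_\alpha$. Since $y_\beta(\h)-y_\beta(\h^1)\in\lf(\h^1)$, Lemma \ref{Lem:gen} gives
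$$\h=\h'\oplus\K y_\alpha(\h),\qquad\h'=[\h^1,\h^1]+\lf(\h)+\sum_{\beta\in\Pi\setminus I,\ \beta\neq\alpha}\K y_\beta(\h).$$
Each $y_\beta(\h)$ in the last sum is an eigenvector of $h$. Indeed, $y_\beta(\h)\in x_\beta+\ee$. If $\beta\in J(\h)$, then $\beta(h)=0$, and otherwise $y_\beta(\h)=x_\beta$. So both $h$ and $y_\alpha(\h)$ normalize $\h'$. Therefore
$$\h_s=\h'\oplus\K(y_\alpha(\h)+sh),\qquad s\in\K,$$
is a curve of subalgebras in $\Ch$ passing through $\h$. It lies in $\mathcal C$, which is the only component containing $\h$. But $q_\alpha(\h_s)\neq0$ for $s\neq0$, a contradiction.
\end{proof}

Next we describe $\cc$. Let $\bar x_\alpha\in\cc$ be the class of $x_\alpha$. By (\ref{eq:nilp}) and Corollary \ref{Cor:nilp}, it is zero for $\alpha\in\Pi^n$. So, by Lemma \ref{Lem:gen}, $\cc$ is spanned by $\cc_0$ and the $\bar x_\alpha$, $\alpha\in\Pi^s$. Let $\Gamma_1,\ldots,\Gamma_k\subset\Pi\cap\Sigma$ be the edge sets of the bipartite components of $\Gamma(\kk)$, and put
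$$\Pi'=\{\alpha\in\Pi\mid2\alpha\in\Sigma,\ \bar x_\alpha\neq0\}.$$

\begin{Lem}\label{Lem:graph}
There are $b_1,\ldots,b_k\in\cc$ with the following properties:
\begin{enumerate}
\item The $b_i$ and the $\bar x_\alpha$, $\alpha\in\Pi'$, form a basis of $\cc$ modulo $\cc_0$.
\item If $\alpha\in\Gamma_i$, then $\bar x_\alpha\in\K^\times b_i+\cc_0$.
\item If $\alpha\in\Pi\cap\Sigma$ lies in no $\Gamma_i$, then $\bar x_\alpha\in\cc_0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $T_\Sigma\subset T$ be the common kernel of the elements of $\Sigma$. The groups $K$ and $K^\circ$ have the same open orbit in $G/B$, so $K=K^\circ(B\cap K)=K^\circ T_\Sigma$. The group $T_\Sigma$ acts trivially on $\cc_0$ and by the character $-\alpha$ on $\bar x_\alpha$. The roots $\alpha\in\Pi'$ restrict to distinct nontrivial characters of $T_\Sigma$, because $\Sigma$ is linearly independent. Therefore
$$\cc=\cc^K\oplus\bigoplus_{\alpha\in\Pi'}\K\bar x_\alpha,\qquad\cc^K=\cc_0+\sum_{\alpha\in\Pi\cap\Sigma}\K\bar x_\alpha.$$

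Let $\Xi$ be the group of characters of $K$ trivial on $B\cap K$. Restriction identifies $\Xi$ with the group of $K$-invariant characters of $K^\circ$ trivial on $B\cap K^\circ$. So differentiation identifies $\Xi\otimes\K$ with $(\cc^K/\cc_0)^*$.

We regard the colors of $G/K$ as $K$-stable reduced divisors on $G/B$. A character $\xi\in\Xi$ defines a rational function $f_\xi$ on $G/B$ by $f_\xi(gB)=\xi(g)$, $g\in K$. A rational function whose divisor is $K$-stable is $K$-semiinvariant. Hence $\xi\mapsto\operatorname{div}f_\xi$ identifies $\Xi$ with the group of principal divisors of the form $\sum n_DD$, where $D$ runs over the colors.

A divisor on $G/B$ is principal if and only if it has degree zero on all the lines $P_\alpha/B$. Such a line is the fiber of $G/B\to G/P_\alpha$ over a point of the open $K$-orbit. So it meets exactly the colors moved by $\alpha$, and meets them transversally. For $\alpha\in\Pi\cap\Sigma$ it meets each of the two colors $D_\alpha^\pm$ in one point, and these two points are distinct. In view of Proposition \ref{Prop:roots}(3), the divisor $\sum n_DD$ is principal if and only if $n_D=0$ for all $D$ outside $\Gamma(\kk)$ and
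$$n_{D_\alpha^+}+n_{D_\alpha^-}=0\quad\text{for all }\alpha\in\Pi\cap\Sigma.$$
So $\Xi$ has a basis $\xi_1,\ldots,\xi_k$, where $\operatorname{div}f_{\xi_i}$ has coefficients $\pm1$ at the vertices of the $i$-th bipartite component and $0$ elsewhere.

Let $\alpha\in\Pi\cap\Sigma$. Since $\kk\cap\p_\alpha=\K x_\alpha\oplus(\kk\cap\b)$, we have $d\xi_i(x_\alpha)\neq0$ if and only if $f_{\xi_i}$ is nonconstant on $P_\alpha/B$. The latter means that $\alpha\in\Gamma_i$. It remains to choose $b_1,\ldots,b_k\in\cc^K$ dual to $d\xi_1,\ldots,d\xi_k$.
\end{proof}

\begin{Prop}\label{Prop:local}
Every nonempty intersection of $\Sph(\kk,c)$ with a chart is isomorphic to $\A^N\times\prod_iC(m_i,c+1)$ for some $N$, where $m_i=\#\Gamma_i$. Every splittable point of $\Sph(\kk,c)$ lies in $\overline{G\h}$ for some $\h\in\Sph^\circ(\kk,c)$.
\end{Prop}
\begin{proof}
Let $\Ch=\Ch(I,\a)$ meet $\Sph(\kk,c)$. Then it meets $\Sph^\circ(\kk,c)$, and every point of $\Sph^\circ(\kk,c)\cap\Ch$ is $UT$-conjugate to an adapted subalgebra with normalizer $\kk$. So $\ee=\a\cap\t_\Sigma$ has dimension $c$ and embeds into $\cc_0$. By (\ref{eq:normalizer}), the points of $\Ch$ with normalizer $\kk$ are the subalgebras
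$$\h_\chi=\ker(\kk\to\cc\xrightarrow{\ \chi\ }\ee),$$
where $\chi$ runs over the linear maps that restrict to the identity on $\ee$.

Let $Y$ be the closure in $\Ch$ of the set of all $t\h_\chi$, $t\in T$. Its points are normalized by $\ee$, and $\h\mapsto\h\oplus\ee$ maps $Y$ to $Z$. By Lemma \ref{Lem:slice}, $Y$ is a slice. Hence $\Sph(\kk,c)\cap\Ch\cong U\times Y$.

By Lemma \ref{Lem:graph}(1), $\chi$ is given by the independent parameters
$$\lambda=\chi|_{\cc_0},\qquad v_i=\chi(b_i)\in\ee,\qquad v_\alpha=\chi(\bar x_\alpha)\in\ee\quad(\alpha\in\Pi').$$
Here $\lambda$ runs over an affine space. We have $y_\alpha(\h_\chi)=x_\alpha-\chi(\bar x_\alpha)$. By Lemma \ref{Lem:gen}, $\K[Y]$ is the algebra of functions of $(t,\chi)$ generated by the $\sigma(t)$, $\sigma\in\Sigma$, and by the coordinates of $\lambda$ and of the vectors $\alpha(t)\chi(\bar x_\alpha)$, $\alpha\in\Pi^s$. For $\alpha\in\Pi\cap\Sigma$ the function $\alpha(t)$ is itself a generator, so we may change $\bar x_\alpha$ by an element of $\cc_0$. By Lemma \ref{Lem:graph}(2),(3), $\K[Y]$ is generated by the coordinates of
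\begin{align*}
&\lambda, && z_\sigma=\sigma(t)\quad(\sigma\in\Sigma),\\
&w_\alpha=\alpha(t)v_\alpha\quad(\alpha\in\Pi'), && w_\alpha=z_\alpha v_i\quad(\alpha\in\Gamma_i).
\end{align*}
The $z_\sigma$ take arbitrary nonzero values independently. The matrix with rows $(z_\alpha,w_\alpha)=z_\alpha(1,v_i)$, $\alpha\in\Gamma_i$, runs over a dense subset of $C(m_i,c+1)$. These $k$ matrices and the remaining coordinates vary independently. This proves the first claim.

For the second claim it is enough to consider a splittable point of $Y$. Let $\alpha\in\Pi'\cup\bigcup_i\Gamma_i$, and let $\sigma$ be the multiple of $\alpha$ lying in $\Sigma$. Suppose $z_\sigma=0$ at our point. Then $u_{\alpha\alpha}=0$, and $a_\alpha$ is obtained from $w_\alpha$ by multiplication by a nonzero scalar. Since $w_\alpha\in\ee\subset\ker\alpha$, Lemma \ref{Lem:nonsplit} gives $w_\alpha=0$.

Consequently there are $v_i,v_\alpha\in\ee$ such that, at our point, $w_\alpha=z_\alpha v_i$ for $\alpha\in\Gamma_i$ and $w_\alpha=\sqrt{z_{2\alpha}}\,v_\alpha$ for $\alpha\in\Pi'$. Together with $\lambda$ they define a map $\chi$, and the point lies in the closure of $T\h_\chi$.
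\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Assertion (3) follows from Proposition \ref{Prop:local} and Lemma \ref{Lem:cover}. The variety $C(m,n)$ is a normal toric variety, so it has rational singularities. It is smooth exactly when $m=1$ or $n=1$. This gives the last sentence of the theorem.

Proposition \ref{Prop:dense} and the remarks preceding it give (1), except for uniqueness. To prove uniqueness and (2), suppose that $\varnothing\neq\Sph(\kk,c)\subset\Sph(\kk',c')$. The pairs $(\h,\f)\in\Sph\times\overline{G\kk'}$ such that $\h$ is an ideal of $\f$ form a closed set, and $\overline{G\kk'}$ is projective. So every $\h\in\Sph(\kk',c')$ is an ideal in some $\f\in\overline{G\kk'}$. Apply this to $\h\in\Sph^\circ(\kk,c)$ with normalizer $\kk$. We get $\h\subset\f\subset\kk$, and $\n_\g(\f)=\kk$ by (\ref{eq:normalizer}).

In particular, $\dim\kk'\leqslant\dim\kk$. If equality holds, then $\f=\kk$ and $\dim G\f=\dim G\kk'$. So $\kk$ and $\kk'$ are conjugate, and $c=c'$. This proves the uniqueness in (1).

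Suppose that $\Sph(\kk,c)$ is not a component. Then we can choose $\kk'$ as above with $\dim\kk'<\dim\kk$. Only finitely many $\f\in\overline{G\kk'}$ have normalizer $\kk$. Indeed, they lie in finitely many $G$-orbits, two of them in the same orbit are $K$-conjugate, and $K^\circ$ fixes each of them. So a general subspace of codimension $c$ in $\cc$ lies in one of finitely many proper subspaces. This forces $c=\dim\cc$.

Thus $[\kk,\kk]\in\Sph(\kk',c')$. This subalgebra is algebraic, so by Proposition \ref{Prop:local} it lies in $\overline{G\h}$ for some $\h\in\Sph^\circ(\kk',c')$. It does not lie in $G\h$, since the normalizers of $[\kk,\kk]$ and $\h$ have different dimensions.

Conversely, let $c=\dim\cc$ and $[\kk,\kk]\in\overline{G\h}\setminus G\h$ with $\h\in\Sph$. Then $\Sph^\circ(\kk,c)$ is the orbit of $[\kk,\kk]$. So $\Sph(\kk,c)$ is a proper closed subset of the irreducible variety $\overline{G\h}\cap\Sph$, and it is not a component.
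\end{proof}

\begin{Ex}\label{Ex2}
Let $m\geqslant2$, $c\geqslant1$ and $\g=\sl_2^{\oplus(m+c)}$. In the notation of Example \ref{Ex1}, let $\kk$ be spanned by $h_1+\ldots+h_m$, the differences $e_i-e_j$ with $i,j\leqslant m$, and all $h_i,e_i$ with $i>m$. This subalgebra is spherical and selfnormalizing, with $\dim\cc=c+1$ and $\dim\cc_0=c$.

On $G/B=(\P^1)^{m+c}$ the colors are the divisors $\{\zeta_i=\infty\}$ and the closure of $\{\zeta_1+\ldots+\zeta_m=0\}$. So $\Gamma(\kk)$ is a star with $m$ edges. By Theorem \ref{Thm2}, $\Sph(\kk,c)$ is an irreducible component of $\Sph$, and it is locally isomorphic to $\A^N\times C(m,c+1)$. For instance, the variety of three-dimensional spherical subalgebras of $\sl_2^{\oplus3}$ has a six-dimensional component with transversal singularity $xy=zw$.
\end{Ex}

\end{document}
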